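# On ranks of Iwasawa modules over free and free-by-cyclic pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finitely generated pro-$p$ group. We prove that the Iwasawa algebra $\mathbb Z_p[[G]]$ is a Sylvester domain if and only if $G$ is free. The proof rests on a Gauss lemma for non-commutative power series over a principal ideal domain. For torsion-free virtually free-by-$\mathbb Z_p$ groups, we prove that the normalized $\mathbb Z_p$-ranks of the coinvariants of every finitely generated Iwasawa module converge to an integer. This is a characteristic zero counterpart of a theorem of Jaikin-Zapirain and Souza, and it follows from their theorem by an integrality property of minors. For free groups, we express the limit in terms of the inner rank. As an application, we show that Leopoldt defects grow sublinearly in certain large pro-$p$ towers over an arbitrary number field, with no assumption on its $\mu$-invariant.

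## 1. Introduction

The first invariant of an Iwasawa module is its rank. Over a torsion-free $p$-adic analytic pro-$p$ group, the rank has two descriptions. It is a dimension over the skew field of fractions of the Iwasawa algebra. By a theorem of Harris [Ha], it is also the rate of growth of the coinvariants under open subgroups. Many pro-$p$ groups of arithmetic interest are not analytic, and their Iwasawa algebras need not have classical rings of fractions. Examples include free pro-$p$ groups, Demushkin groups and Galois groups with restricted ramification. For such groups, Jaikin-Zapirain [J2] and Jaikin-Zapirain and Souza [JS] developed a theory of rank with coefficients in $\mathbb F_p$. This paper treats coefficients in $\mathbb Z_p$.

Throughout, $p$ is a prime and $G$ is a finitely generated pro-$p$ group. We write
$$\Lambda=\mathbb Z_p[[G]],\qquad \Omega=\mathbb F_p[[G]].$$
Modules are left modules unless stated otherwise. The letter $U$ denotes an open normal subgroup of $G$, and $\lim_U$ is taken over the directed set of these subgroups. Equivalently, the limit is taken along every descending chain with trivial intersection. For a $\Lambda$-module $M$, we put $M_U=\mathbb Z_p[G/U]\otimes_\Lambda M$.

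A *representation* of $G$ is a finite-dimensional $\mathbb Q_p$-vector space with a continuous action of $G$. It contains a stable lattice, and so it is a $\Lambda$-module. If $A$ is an $m\times n$ matrix over a ring and $V$ is a module over that ring, then $A_V:V^n\to V^m$ denotes the induced map on columns. When $V$ is a vector space, $\operatorname{null}A_V$ is the dimension of its kernel.

### 1.1. Sylvester's law of nullity over $\mathbb Z_p[[G]]$

The *inner rank* $\operatorname{irk}_R(A)$ of an $m\times n$ matrix over a ring $R$ is the least $t\geq0$ such that $A$ is the product of an $m\times t$ matrix and a $t\times n$ matrix. Following Dicks and Sontag [DS], a non-zero ring $R$ is a *Sylvester domain* if
$$AB=0\quad\Longrightarrow\quad \operatorname{irk}_R(A)+\operatorname{irk}_R(B)\le n$$
whenever $A$ has $n$ columns and $B$ has $n$ rows. A Sylvester domain has a universal skew field of fractions, over which the rank of each matrix equals its inner rank [Co, Theorem 7.5.13].

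Call $G$ *free-by-$\mathbb Z_p$* if it has a closed normal free pro-$p$ subgroup, possibly of infinite rank, with quotient $\mathbb Z_p$. Jaikin-Zapirain and Souza [JS, Theorem 1.1] proved that $\Omega$ is a Sylvester domain when $G$ is torsion-free and has an open free-by-$\mathbb Z_p$ subgroup. For $G=F\times\mathbb Z_p$ with $F$ free, this concerns the ring $\mathbb F_p[[t]][[F]]$. The following question asks for the analogue in mixed characteristic. To our knowledge, it is due to the same authors and has remained open.

**Question 1.** Let $F$ be a finitely generated free pro-$p$ group. Is $\mathbb Z_p[[F]]$ a Sylvester domain?

We answer it affirmatively, and we prove the converse.

**Theorem 1.**

1. *Let $O$ be a commutative principal ideal domain with fraction field $Q$, and let $X$ be any set. The inclusion $O\langle\langle X\rangle\rangle\subset Q\langle\langle X\rangle\rangle$ preserves the inner rank of every matrix, and $O\langle\langle X\rangle\rangle$ is a Sylvester domain.*
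2. *The ring $\mathbb Z_p[[G]]$ is a Sylvester domain if and only if $G$ is a free pro-$p$ group.*

**Remark 1.1.** When $O$ is a field, part (1) is due to Cohn (see [Co]). Dicks and Sontag [DS] proved that the polynomial ring $O\langle X\rangle$ is a Sylvester domain. Our proof uses no compactness, and it applies, for example, to $\mathbb Z\langle\langle X\rangle\rangle$.

### 1.2. Growth of coinvariants

**Question 2.** Let $M$ be a finitely generated $\Lambda$-module. Does $\operatorname{rank}_{\mathbb Z_p}(M_U)/[G:U]$ converge? Is the limit an integer?

These are the analogues for $\Lambda$ of Lück approximation and of the Atiyah conjecture. We will use the following property of $G$.

**(App)** For every matrix $A$ over $\Omega$, we have $\displaystyle\lim_U\frac{\operatorname{rank}A_{\mathbb F_p[G/U]}}{[G:U]}=\operatorname{irk}_\Omega(A)$.

Property (App) holds for free pro-$p$ groups by [J2]. By [JS, Theorem 1.1], it holds for every finitely generated torsion-free pro-$p$ group with an open free-by-$\mathbb Z_p$ subgroup. This class contains the infinite Demushkin groups.

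**Theorem 2.** *Suppose that $G$ is torsion-free and has an open free-by-$\mathbb Z_p$ subgroup or, more generally, that $G$ satisfies (App). For every finitely generated $\Lambda$-module $M$, the limit*
$$r(M)=\lim_U\frac{\operatorname{rank}_{\mathbb Z_p}M_U}{[G:U]}$$
*exists and is an integer. Moreover, every representation $V$ of $G$ satisfies*
$$\dim\operatorname{Hom}_\Lambda(M,V)\ \ge\ r(M)\dim V.\tag{1}$$

Thus $\operatorname{rank}_{\mathbb Z_p}M_U\ge r(M)[G:U]$ for every $U$. Also, a single representation with $\dim\operatorname{Hom}_\Lambda(M,V)<\dim V$ forces these ranks to be $o([G:U])$.

For free groups, the algebraic and asymptotic notions of rank agree.

**Theorem 3.** *Let $F$ be a finitely generated free pro-$p$ group. For every matrix $A$ over $\mathbb Z_p[[F]]$,*
$$\lim_U\frac{\operatorname{rank}A_{\mathbb Q_p[F/U]}}{[F:U]}=\operatorname{irk}_{\mathbb Z_p[[F]]}(A).$$

**Remark 1.2.** Harris [Ha] answers Question 2 for torsion-free analytic groups. If $M$ is presented by a matrix whose entries are *finite* linear combinations of group elements, then the limit exists by work of Lück [Lü] and Jaikin-Zapirain [J1]. Those arguments use operators on a Hilbert space, and they do not apply to general elements of $\Lambda$. Over $\Omega$, the limit always exists, because the normalized dimensions decrease with $U$ (see [BLLS]). This monotonicity fails in characteristic zero.

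**Remark 1.3.** Inequality (1) requires a hypothesis on $G$. Over a non-soluble uniform group, Balister and Howson [BH] construct modules of positive rank with $M_G$ finite. Whether (App) holds whenever $\Omega$ is a Sylvester domain is a separate question in [JS], which we do not answer.

### 1.3. Leopoldt defects in large pro-$p$ towers

Let $\delta_p(E)$ denote the defect in Leopoldt's conjecture for a number field $E$. Waldschmidt's bound [Wa] says that $\delta_p(E)$ is at most half the unit rank of $E$.

**Theorem 4.** *Let $p$ be odd. Let $K$ be an abelian number field, and let $\Sigma$ be a finite set of places of $K$ containing those above $p$ and $\infty$. Let $K'$ be any finite extension of $K$. Let $L_1\subset L_2\subset\cdots$ be finite Galois extensions of $K$ whose union is the maximal pro-$p$ extension of $K$ unramified outside $\Sigma$. Then*
$$\lim_{i\to\infty}\frac{\delta_p(K'L_i)}{[K'L_i:K']}=0.$$

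We do not assume that the cyclotomic $\mu$-invariant of $K'(\mu_p)$ vanishes. This is why a theorem in characteristic zero is needed: a bound obtained by reduction modulo $p$ would also count the $p$-torsion.

## 2. Inner rank over power series rings and Proof of Theorem 1

Let $O$ be a commutative principal ideal domain, possibly a field, with fraction field $Q$. Put
$$R=O\langle\langle X\rangle\rangle,\qquad P=Q\langle\langle X\rangle\rangle .$$
Their elements are arbitrary formal linear combinations of words in $X$. Every row $v\in P^n$ has a unique expression
$$v=v(0)+\sum_{x\in X}x\,v_x,\qquad v(0)\in Q^n,\quad v_x\in P^n .$$
The maps $v\mapsto v_x$ are the transductions used in Cohn's theory [Co]. For every matrix $E$ over $P$ with $n$ rows,
$$v(0)=0\quad\Longrightarrow\quad (vE)_x=v_xE.\tag{2}$$
A square matrix over $P$ is invertible if and only if its constant term is invertible.

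### 2.1. A Gauss lemma

**Lemma 2.1.** *Let $\mathcal L\subset P^n$ be an $O$-submodule with the following properties.*

- *(a) If $v\in\mathcal L$ and $v(0)=0$, then $v_x\in\mathcal L$ for every $x\in X$.*
- *(b) The $O$-module $\mathcal L(0)=\{v(0):v\in\mathcal L\}$ is finitely generated, and hence free of some rank $t\le n$.*

*Let $C$ be a $t\times n$ matrix with rows in $\mathcal L$ whose constant terms form a basis of $\mathcal L(0)$. Then every $v\in\mathcal L$ equals $aC$ for some $a\in R^t$.*

*Proof.* We define $v^{(w)}\in\mathcal L$ and $a_w\in O^t$ by induction on the length of the word $w$. For the empty word, put $v^{(w)}=v$. Given $v^{(w)}$, choose $a_w$ so that $v^{(w)}-a_wC$ has zero constant term. Put $v^{(wx)}=(v^{(w)}-a_wC)_x$, which lies in $\mathcal L$ by (a). For every $N$,
$$v=\sum_{|w|<N}w\,a_wC+\sum_{|w|=N}w\,v^{(w)}.\tag{3}$$
The last sum has no terms of degree less than $N$. So $v=aC$, where $a=\sum_w w\,a_w$. ∎

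The next lemma is due to Cohn. We include the short proof.

**Lemma 2.2.** *The ring $P$ is a Sylvester domain.*

*Proof.* Suppose that $AB=0$, where $B$ has $n$ rows. By (2), the space $\mathcal L=\{v\in P^n:vB=0\}$ satisfies the hypotheses of Lemma 2.1 with $O=Q$. Let $C$ be the resulting $t\times n$ matrix. The rows of $A$ lie in $\mathcal L$, so $A$ factors through $C$. Hence $\operatorname{irk}_P(A)\le t$.

The rows of $C(0)$ are linearly independent, so $C$ consists of $t$ rows of an invertible matrix $H$. The matrix $HB$ has $t$ zero rows. Hence $\operatorname{irk}_P(B)\le n-t$. ∎

**Proposition 2.3.** *For every matrix $B$ over $R$, we have $\operatorname{irk}_R(B)=\operatorname{irk}_P(B)$.*

*Proof.* Let $n=\operatorname{irk}_P(B)$. It suffices to show that $\operatorname{irk}_R(B)\le n$. Write $B=DE$ over $P$, where $E$ has size $n\times s$, and put
$$\mathcal L=\{v\in P^n: vE\in R^s\}.$$
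This $O$-module contains the rows of $D$. By (2), it satisfies condition (a) of Lemma 2.1.

*Step 1: The map $v\mapsto vE$ is injective on $P^n$.*

Since $n$ is minimal, $\operatorname{irk}_P(E)=n$. If $vE=0$, then Lemma 2.2 gives $\operatorname{irk}_P(v)=0$, that is, $v=0$.

*Step 2: The constant terms of $\mathcal L$ have bounded denominators.*

Let $\mathcal V$ be the $Q$-vector space whose basis consists of the coefficient functionals on $P^n$, one for each coordinate and each word. Then $P^n$ is the full linear dual of $\mathcal V$. A word has only finitely many factorizations. So each coefficient of $vE$, viewed as a function of $v$, belongs to $\mathcal V$.

By Step 1, no non-zero element of the dual of $\mathcal V$ annihilates all these functionals. Hence they span $\mathcal V$. In particular, each of the $n$ coordinates of $v(0)$ is a finite $Q$-linear combination of coefficients of $vE$, with scalars independent of $v$. If $c\in O$ is a common denominator of these scalars, then $\mathcal L(0)\subset c^{-1}O^n$. This gives condition (b).

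*Step 3: Completing the proof.*

Lemma 2.1 gives $D=D'C$. Here $D'$ has entries in $R$, and $C$ has at most $n$ rows, all in $\mathcal L$. By the definition of $\mathcal L$, the matrix $CE$ has entries in $R$. So $B=D'(CE)$ is the required factorization. ∎

### 2.2. Proof of Theorem 1

Part (1) follows from Lemma 2.2 and Proposition 2.3.

Let $g_1,\dots,g_d$ be a minimal set of generators of $G$. If $G$ is free, then $g_i\mapsto1+x_i$ defines an isomorphism
$$\Lambda\cong\mathbb Z_p\langle\langle x_1,\dots,x_d\rangle\rangle\tag{4}$$
by [Se, I.1.5]. So $\Lambda$ is a Sylvester domain by part (1).

Conversely, suppose that $\Lambda$ is a Sylvester domain. Let $B$ be the column with entries $p,g_1-1,\dots,g_d-1$. These generate the maximal ideal $\mathfrak m$ of $\Lambda$ on either side. We obtain an exact sequence of compact modules
$$0\to Z\to\Lambda^{d+1}\xrightarrow{\ B\ }\mathfrak m\to0 .\tag{5}$$

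Let $A$ be any matrix with rows in $Z$. Since $AB=0$ and $B\ne0$, the integer $t=\operatorname{irk}_\Lambda(A)$ is at most $d$. Write $A=DC$, where $C$ has $t$ rows. Then $\operatorname{irk}_\Lambda(D)=t$ and $D(CB)=0$, so $CB=0$. Thus every finite subset of $Z$ lies in a submodule of $Z$ generated by $d$ elements. It follows that $\dim Z/\mathfrak mZ\le d$. Computing Tor in the category of compact modules, we deduce from (5) that
$$\dim\operatorname{Tor}_2^\Lambda(\mathbb F_p,\mathbb F_p)=\dim\operatorname{Tor}_1^\Lambda(\mathbb F_p,\mathfrak m)\le d .$$

Now take a free resolution of the $\Lambda$-module $\mathbb Z_p$. The cone of multiplication by $p$ on it is a free resolution of $\mathbb F_p$. Multiplication by $p$ becomes zero after tensoring with $\mathbb F_p$. Therefore
$$\operatorname{Tor}_2^\Lambda(\mathbb F_p,\mathbb F_p)\cong H_2(G,\mathbb F_p)\oplus H_1(G,\mathbb F_p).$$
The second summand has dimension $d$. So $H_2(G,\mathbb F_p)=0$, and $G$ is free by [Se, I.4]. ∎

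## 3. An integrality property of minors and Proof of Theorem 2

Reducing a presentation modulo $p$ gives an upper bound for $\operatorname{rank}_{\mathbb Z_p}M_U$. The module $\Lambda/p$ shows that this bound can be too large. We will modify the presentation over $\Lambda[1/p]$, keeping its entries in $\Lambda$, until the bound becomes sharp.

The modification is a matrix form of the elementary modifications of Langton [La]. We control it through the integrality of commutative determinants. The technique of reducing a matrix with $p$ inverted, and then bounding the resulting power of a uniformizer by the integrality of a reduced norm, appears in work of Nichifor and Palvannan [NP, §2.2].

### 3.1. Modifying a presentation

Let $A$ be an $m\times n$ matrix over $\Lambda$, and let $\overline A$ be its image over $\Omega$. Put
$$t=\operatorname{irk}_\Omega(\overline A),\qquad c(A)=n-t\ \ge 0 .$$
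Lifting a minimal factorization of $\overline A$, we can write
$$A=BC+pA',$$
where $B$, $C$ and $A'$ are matrices over $\Lambda$ of sizes $m\times t$, $t\times n$ and $m\times n$. Fix such a choice, and define the $(m+t)\times(n+t)$ matrix
$$A^\sharp=\begin{pmatrix}A'&B\\-C&pI_t\end{pmatrix}.$$
When $t=0$, this means $A^\sharp=A'$. Direct multiplication gives
$$\begin{pmatrix}pI_m&0\\0&I_t\end{pmatrix}A^\sharp\begin{pmatrix}I_n&0\\0&p^{-1}I_t\end{pmatrix}
=\begin{pmatrix}pA'&B\\-C&I_t\end{pmatrix}
=\begin{pmatrix}I_m&B\\0&I_t\end{pmatrix}\begin{pmatrix}A&0\\0&I_t\end{pmatrix}\begin{pmatrix}I_n&0\\-C&I_t\end{pmatrix}.\tag{6}$$

**Example 3.1.** Over $\mathbb Z_p\langle\langle x,y\rangle\rangle$, take
$$A=\begin{pmatrix}x^2+p&xy\\yx&y^2+p\end{pmatrix},\qquad A^\sharp=\begin{pmatrix}1&0&x\\0&1&y\\-x&-y&p\end{pmatrix}.$$
No entry of $A$ is divisible by $p$, yet $c(A)=1$. Elementary operations transform $A^\sharp$ into $\operatorname{diag}(1,1,p+x^2+y^2)$. So $c(A^\sharp)=0$.

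For a matrix $Y$ of rank $\rho$ over $\mathbb Z_p$, let $e(Y)$ be the least valuation of a $\rho\times\rho$ minor of $Y$. We put $e(Y)=0$ if $\rho=0$. By the Smith normal form, $e(Y)$ is the length of the torsion submodule of the cokernel of $Y$. It is a non-negative integer. It does not change if we add an identity block, or if we multiply by matrices invertible over $\mathbb Z_p$.

Given a representation $V$, we fix a basis of a stable lattice in it. Every $A_V$ then becomes a matrix over $\mathbb Z_p$.

**Lemma 3.2.** *Let $V$ be a representation of dimension $d$, and let $\kappa=\operatorname{null}A_V$. Then $\operatorname{null}A^\sharp_V=\kappa$, and*
$$e(A^\sharp_V)\ \le\ e(A_V)-\big(c(A)\,d-\kappa\big).$$

*Proof.* The first assertion follows from (6), since $p$ is invertible on $V$.

Let $Y$ be the matrix over $\mathbb Z_p$ obtained by evaluating the middle term of (6) on $V$. The second equality in (6) gives $e(Y)=e(A_V)$. Both $Y$ and $A^\sharp_V$ have rank $\rho=(n+t)d-\kappa$.

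Consider a $\rho\times\rho$ minor of $Y$. Suppose that it uses $a$ of the first $md$ rows and $b$ of the last $td$ columns. By the first equality in (6), it is $p^{a-b}$ times the corresponding minor of $A^\sharp_V$. There are only $td$ other rows, so $a\ge\rho-td=nd-\kappa$. Also, $b\le td$. Hence
$$a-b\ \ge\ (n-t)d-\kappa=c(A)d-\kappa .$$
Taking the least valuation over all minors proves the lemma. ∎

**Proposition 3.3.** *For every matrix $A$ over $\Lambda$, there is a matrix $A^*$ over $\Lambda$ such that, for every representation $V$,*
$$\operatorname{null}A_V=\operatorname{null}A^*_V\ \ge\ c(A^*)\dim V .$$

*Proof.* Put $A_0=A$ and $A_{i+1}=A_i^\sharp$. Let $c$ be the least of the non-negative integers $c(A_i)$, and let $A^*$ be a term of the sequence at which it is attained. These choices do not depend on $V$.

Let $d=\dim V$ and $\kappa=\operatorname{null}A_V$. By Lemma 3.2, every $(A_i)_V$ has nullity $\kappa$, and
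$$0\ \le\ e\big((A_i)_V\big)\ \le\ e(A_V)-i\,(cd-\kappa)\qquad\text{for all } i\ge0 .$$
Letting $i$ tend to infinity gives $\kappa\ge cd$. ∎

### 3.2. Proof of Theorem 2

We assume that $G$ satisfies (App). The representation $\mathbb Q_p[G/U]$ is coinduced from the trivial representation of $U$. So, for every finitely generated $M$,
$$\dim\operatorname{Hom}_\Lambda(M,\mathbb Q_p[G/U])=\operatorname{rank}_{\mathbb Z_p}M_U.\tag{7}$$

*Step 1: Finitely presented modules.*

Suppose that $M=\Lambda^n/\Lambda^mA$, so that $\operatorname{Hom}_\Lambda(M,V)=\ker A_V$. Let $A^*$ be as in Proposition 3.3, and put $c=c(A^*)$. Then $\dim\operatorname{Hom}_\Lambda(M,V)\ge c\dim V$ for every representation $V$.

The nullity of a matrix over $\mathbb Z_p$ cannot decrease under reduction modulo $p$. Using (7), we obtain
$$c\ \le\ \frac{\operatorname{rank}_{\mathbb Z_p}M_U}{[G:U]}=\frac{\operatorname{null}A^*_{\mathbb Q_p[G/U]}}{[G:U]}\ \le\ \frac{\operatorname{null}\overline{A^*}_{\mathbb F_p[G/U]}}{[G:U]}.$$
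By (App), the last expression tends to $c$. So $r(M)$ exists and equals $c$, and (1) holds.

*Step 2: Finitely generated modules.*

Write $M=\Lambda^n/\mathcal L$. For each finitely generated submodule $\mathcal L'\subset\mathcal L$, Step 1 gives a non-negative integer $r(\Lambda^n/\mathcal L')$. Let $c$ be the least of these integers. Since $M$ is a quotient of a module at which the minimum is attained,
$$\limsup_U\frac{\operatorname{rank}_{\mathbb Z_p}M_U}{[G:U]}\le c .$$

Now fix $V$. The space $\operatorname{Hom}_\Lambda(M,V)$ is the intersection of the directed family of subspaces $\operatorname{Hom}_\Lambda(\Lambda^n/\mathcal L',V)$ of $V^n$. Since $V^n$ is finite-dimensional, it equals one of them. So its dimension is at least $c\dim V$. Together with (7), this shows that $r(M)$ exists and equals $c$, and that (1) holds. ∎

## 4. Nilpotent modules and Proof of Theorem 3

Let $Q$ be a field, let $X$ be finite, and put $P=Q\langle\langle X\rangle\rangle$. A *nilpotent module* is a non-zero $P$-module of finite dimension over $Q$ on which all sufficiently long words act as zero. For a matrix $A$ over $P$, put
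$$\rho_V(A)=\frac{\operatorname{rank}A_V}{\dim V},\qquad \rho(A)=\sup_V\rho_V(A),$$
where $V$ runs over the nilpotent modules.

### 4.1. Detecting the inner rank

**Proposition 4.1.** *For every matrix $A$ over $P$, we have $\rho(A)=\operatorname{irk}_P(A)$.*

For $Q=\mathbb F_p$, this follows from [J2]. Closely related results in characteristic zero are due to Klep, Vinnikov and Volčič [KVV]. We give a direct proof of the form that we need. The use of extensions of modules follows an idea of Crawley-Boevey [CB].

*Proof.* The inequality $\rho(A)\le\operatorname{irk}_P(A)$ is clear. We prove the opposite inequality in several steps. Let $A$ have size $m\times n$, and put $\nu=n-\rho(A)$. Then $\operatorname{null}A_V\ge\nu\dim V$ for every nilpotent $V$. We write $[A,B]$ for matrices placed side by side, and $[A;B]$ for $A$ placed above $B$.

*Step 1: Properties of $\rho$.*

For nilpotent modules $V$ and $W$, let each $x\in X$ act on $V\otimes_QW$ as $x\otimes1+1\otimes x$. This defines a nilpotent module. It has a filtration whose quotients are all isomorphic to $V$, and another whose quotients are all isomorphic to $W$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence
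$$\rho_{V\otimes W}\ \ge\ \max(\rho_V,\rho_W).\tag{8}$$
So a single module can approximate the values of $\rho$ on finitely many matrices simultaneously. The submodular inequality for ranks therefore gives
$$\rho[A,B,C]+\rho(A)\le\rho[A,B]+\rho[A,C],$$
and similarly for rows. We will use the following consequence.

> $(\ast)$ Suppose that each of finitely many blocks of columns can be adjoined to $A$ without changing $\rho$. Then they can be adjoined simultaneously without changing $\rho$. The same holds for rows.

*Step 2: The action of $A$ on an extension.*

Fix a nilpotent module $V$ with basis $e_1,\dots,e_d$ and dual basis $e_1^*,\dots,e_d^*$. Let $W$ be another nilpotent module, and let $\xi=(\xi_x)_{x\in X}$ be a family of linear maps $V\to W$. The rule
$$x(w,v)=(xw+\xi_xv,\ xv)$$
makes $W\oplus V$ into a nilpotent module. We identify $\xi$ with the column $(\xi_xe_i)_{x,i}\in W^{|X|d}$.

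Let $f=\sum_u a_uu\in P$ and $v\in V$. The $W$-component of $f\cdot(0,v)$ is $\sum_{x,i}f_{x,i}(v)\,\xi_xe_i$, where
$$f_{x,i}(v)=\sum_u\Big(\sum_{u'}a_{uxu'}\,e_i^*(u'v)\Big)u\ \in P .$$
Here $u$ and $u'$ run over words, and the inner sum is finite because $V$ is nilpotent. The constant term of $f_{x,i}(v)$ is $e_i^*(f_xv)$.

Apply this to the entries of $A$. For each column $v\in V^n$, we obtain an $m\times|X|d$ matrix $N(v)$ over $P$. It depends $Q$-linearly on $v$, and it does not depend on $W$ or $\xi$. On $(W\oplus V)^n$, we have
$$A(w,v)=\big(Aw+N(v)\xi,\ Av\big).\tag{9}$$
If $\ell$ is a row of $A$, then the constant terms in the corresponding row of $N(v)$ are the coordinates of the vectors $\ell_xv\in V$, for $x\in X$.

Define
$$T(V)=\{v\in\ker A_V:\ \rho[A,N(v)]=\rho(A)\}.$$
By $(\ast)$, this is a subspace of $\ker A_V$.

*Step 3: We have $\dim T(V)\ge\nu d$.*

Let $S$ be a complement of $T(V)$ in $\ker A_V$, and let $s=\dim S$. The claim is clear if $s=0$, so assume that $s>0$.

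For each $W$, the set of $v\in S$ with $\rho_W[A,N(v)]\le\rho(A)$ is Zariski closed. The intersection of all these sets is $\{0\}$. Since the Zariski topology is Noetherian, finitely many of them already have intersection $\{0\}$. Let $W_0$ be the tensor product of the corresponding modules. The function $v\mapsto\rho_{W_0}[A,N(v)]$ takes finitely many values. So, by (8), there is a $\gamma>0$ such that
$$\rho_{W_0}[A,N(v)]\ge\rho(A)+\gamma\qquad\text{for all non-zero } v\in S .$$

Let $\varepsilon>0$. Tensoring $W_0$ with a further module, we obtain a module $W$ which satisfies the same inequalities and also $\rho_W(A)\ge\rho(A)-\varepsilon$. Put $D=\dim W$. For each non-zero $v\in S$, the map
$$\partial_v:W^{|X|d}\to W^m/AW^n,\qquad \xi\mapsto N(v)\xi,$$
has rank at least $\gamma D$.

Put $b=\lceil\gamma D/s^2\rceil$. We choose elements $\xi_{ij}\in W^{|X|d}$, for $1\le i\le s$ and $1\le j\le b$, by induction on $j$. Let $Y_j$ be the span of the vectors $\partial_v\xi_{ij'}$ with $v\in S$, $i\le s$ and $j'<j$. Then
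$$\dim Y_j\le(j-1)s^2<\gamma D .$$
So, for each non-zero $v\in S$, some $\xi$ satisfies $\partial_v\xi\notin Y_j$. Since $\dim S=s$, we can choose $\xi_{1j},\dots,\xi_{sj}$ so that no non-zero $v\in S$ has $\partial_v\xi_{ij}\in Y_j$ for every $i$. The map
$$S^b\to(W^m/AW^n)^s,\qquad (v_j)_j\mapsto\Big(\sum_j\partial_{v_j}\xi_{ij}\Big)_i\tag{10}$$
is then injective. To see this, consider the largest $j$ with $v_j\neq0$ and reduce modulo $Y_j$.

Form the nilpotent module $\mathcal E=W^s\oplus V^b$, using $\xi_{ij}$ to map the $j$-th copy of $V$ to the $i$-th copy of $W$. The projection $\ker A_{\mathcal E}\to(\ker A_V)^b$ has kernel $(\ker A_W)^s$. By (9) and the injectivity of (10), its image meets $S^b$ trivially. Therefore
$$\nu(sD+bd)\ \le\ \operatorname{null}A_{\mathcal E}\ \le\ s(\nu+\varepsilon)D+b\dim T(V).$$
It follows that $\nu d-\dim T(V)\le s\varepsilon D/b\le s^3\varepsilon/\gamma$. Neither $s$ nor $\gamma$ depends on $\varepsilon$, so the claim follows.

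*Step 4: Saturating the rows of $A$.*

Put
$$\mathcal L=\{\ell\in P^n:\ \rho[A;\ell]=\rho(A)\}.$$
By $(\ast)$, this is a $P$-submodule containing the rows of $A$. Let $\ell_1,\dots,\ell_t\in\mathcal L$ be linearly independent over $Q$ modulo $\sum_xx\mathcal L$. We claim that $t\le\rho(A)$.

By $(\ast)$, adjoining these rows to $A$ changes neither $\rho(A)$ nor $\mathcal L$. To prove the claim, we may therefore assume that they are rows of $A$, and apply Steps 2 and 3 to this matrix. By Step 3, a row that annihilates $T(V)$ for every $V$ belongs to $\mathcal L$.

Let $\ell$ be a non-trivial $Q$-linear combination of the $\ell_i$ with $\ell(0)=0$. Since $\ell=\sum_xx\ell_x$, some $\ell_x$ lies outside $\mathcal L$. Hence $\ell_xv\ne0$ for some $V$ and some $v\in T(V)$.

Recall the description of the constant term of $N(v)$ in Step 2. The span of the $\ell_i$ is finite-dimensional. So there are finitely many vectors $v_j\in T(V_j)$ such that the corresponding $t$ rows of
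$$[A,N(v_1),\dots,N(v_q)]$$
have linearly independent constant terms. Taking constant terms amounts to evaluating on the one-dimensional nilpotent module. Using $(\ast)$, we conclude that
$$t\ \le\ \rho[A,N(v_1),\dots,N(v_q)]=\rho(A).$$

*Step 5: Completing the proof.*

Let $C$ be a matrix whose rows lift a $Q$-basis of $\mathcal L/\sum_xx\mathcal L$. By Step 4, it has $t\le\rho(A)$ rows. Every element of $\mathcal L$ has the form $aC+\sum_xx\ell^{(x)}$, with $a\in Q^t$ and $\ell^{(x)}\in\mathcal L$. Iterating as in (3), we obtain $\mathcal L\subset P^tC$. So $A$ factors through $C$, and $\operatorname{irk}_P(A)\le\rho(A)$. ∎

### 4.2. Proof of Theorem 3

Identify $\Lambda=\mathbb Z_p[[F]]$ with $\mathbb Z_p\langle\langle X\rangle\rangle$ by (4), and put $P=\mathbb Q_p\langle\langle X\rangle\rangle$. Let $A$ have size $m\times n$, and let $M=\Lambda^n/\Lambda^mA$. The group $F$ satisfies (App). By Theorem 2 and (7), the limit in Theorem 3 exists and equals $n-r(M)$. Each of its terms is at most $\operatorname{irk}_\Lambda(A)$. So $n-r(M)\le\operatorname{irk}_\Lambda(A)$.

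Let $V$ be a nilpotent $P$-module. The action of $\Lambda$ on $V$ factors through $\mathbb Z_p\langle X\rangle/(X)^N$ for some $N$. It is therefore continuous, and $V$ is a representation of $F$. Inequality (1) gives $\rho_V(A)\le n-r(M)$. By Propositions 2.3 and 4.1,
$$\operatorname{irk}_\Lambda(A)=\operatorname{irk}_P(A)=\sup_V\rho_V(A)\le n-r(M).$$
This completes the proof. ∎

## 5. Leopoldt defects and Proof of Theorem 4

### 5.1. Setup of Theorem 4

We keep the notation of Theorem 4. Let $K_\Sigma(p)$ be the maximal pro-$p$ extension of $K$ unramified outside $\Sigma$, and put $G=\operatorname{Gal}(K_\Sigma(p)/K)$. For a finite extension $E$ of $K$, let $\mathcal G_E$ be the Galois group of the maximal extension of $E$ unramified outside the places above $\Sigma$. We will use the following known results.

1. The group $G$ is finitely generated. If $K_\infty$ is the cyclotomic $\mathbb Z_p$-extension of $K$, then $\operatorname{Gal}(K_\Sigma(p)/K_\infty)$ is a free pro-$p$ group. Freeness follows from the vanishing of the cyclotomic $\mu$-invariant of the abelian field $K(\mu_p)$. See [FW] and [NSW, Chapter XI, §3].
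2. The group $\mathcal G_E$ has $p$-cohomological dimension at most two. Its cohomology groups with coefficients in a finite $p$-primary module are finite. See [NSW, Chapter VIII, §3].
3. We have $\dim H^2(\mathcal G_E,\mathbb Q_p)=\delta_p(E)$. Indeed, class field theory gives $\dim H^1(\mathcal G_E,\mathbb Q_p)=1+r_2(E)+\delta_p(E)$, and the global Euler characteristic is $-r_2(E)$. See [NSW, Chapter X, §3].
4. We have $H^2(\mathcal G_E,\mathbb Q_p(n))=0$ for every $n\ge2$. This is a theorem of Soulé [So].

The first result shows that $G$ is free-by-$\mathbb Z_p$, and hence torsion-free. So Theorem 2 applies to $G$.

Put $\mathcal G=\mathcal G_{K'}$. Restriction gives a homomorphism $\mathcal G\to G$. We let $\mathcal G$ act on a compact right $\Lambda$-module $Y$ by $\sigma y=y\sigma^{-1}$. For $Y=\Lambda$, this action commutes with left multiplication. Hence
$$M=H^2(\mathcal G,\Lambda)$$
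is a compact left $\Lambda$-module.

**Lemma 5.1.** *The module $M$ is finitely generated. For every representation $V$ of $G$, with contragredient $V^\vee$, we have*
$$\dim\operatorname{Hom}_\Lambda(M,V)=\dim H^2(\mathcal G,V^\vee).$$

*Proof.* By the second result above, continuous cohomology commutes with inverse limits of finite modules, and $Y\mapsto H^2(\mathcal G,Y)$ is right exact on compact right $\Lambda$-modules. The natural map
$$Y\otimes_\Lambda M\to H^2(\mathcal G,Y)$$
is an isomorphism for $Y=\Lambda$. It is therefore an isomorphism for every finitely presented $Y$. Since $G$ is finitely generated, this applies to $Y=\mathbb F_p$ and to a stable lattice in $V^\vee$.

The first case shows that $M/\mathfrak mM$ is finite, so $M$ is finitely generated by Nakayama's lemma. The second case gives $V^\vee\otimes_\Lambda M\cong H^2(\mathcal G,V^\vee)$. The linear dual of the left side is $\operatorname{Hom}_\Lambda(M,V)$. ∎

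### 5.2. Proof of Theorem 4

The $(p-1)$-st power of the cyclotomic character takes values in $1+p\mathbb Z_p$, so it factors through $G$. Take $V=\mathbb Q_p(1-p)$. Since $p-1\ge2$, Soulé's theorem and Lemma 5.1 give $\operatorname{Hom}_\Lambda(M,V)=0$. Inequality (1) now forces $r(M)=0$.

Let $U_i=\operatorname{Gal}(K_\Sigma(p)/L_i)$. The representation $\mathbb Q_p[G/U_i]$ is self-dual. As a representation of $\mathcal G$, it is a sum of $[G:U_i]/[K'L_i:K']$ copies of the representation induced from the trivial representation of $\mathcal G_{K'L_i}$. Equation (7), Lemma 5.1 and Shapiro's lemma give
$$\frac{\delta_p(K'L_i)}{[K'L_i:K']}=\frac{\dim H^2(\mathcal G,\mathbb Q_p[G/U_i])}{[G:U_i]}=\frac{\operatorname{rank}_{\mathbb Z_p}M_{U_i}}{[G:U_i]}.$$
By Theorem 2, the last expression tends to $r(M)=0$. ∎
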